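\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\begin{document}

\title{Lang's conjecture on integral points over function fields of positive characteristic}
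\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lang's conjecture on the number of integral points for all non-isotrivial elliptic curves over function fields of positive characteristic. A curve of rank $r$ has at most $C^{1+r+\#S}$ points that are $S$-integral on its minimal model, where $C$ depends only on the genus of the base. There is no restriction on the characteristic, the reduction types or the inseparable degree of the $j$-invariant. For isotrivial curves with at least one bad fiber, the same bound holds whenever the set of integral points is finite, and we determine when this is the case. The proof combines $2$- or $3$-descent with a count of solutions of the unit equation which are only approximately $S$-units.
\end{abstract}

\section{Introduction}

Throughout, $K$ denotes the function field of a smooth projective geometrically connected curve of genus $g$ over a perfect field $k$ of characteristic $p\geq 0$. The case of interest is $p>0$, including $p=2$ and $p=3$.

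Let $E$ be an elliptic curve over $K$, with $j$-invariant $j$, and let $\delta$ be the degree of its minimal discriminant. We assume that $\delta>0$, which is automatic if $j\notin k$. By the Lang--N\'eron theorem $E(K)$ is then finitely generated, and we call its rank $r$. Given a finite set $S$ of places of $K$, we study
\[
E(K)_S:=\{P\in E(K)\setminus\{O\}\mid v(x_v(P))\geq 0 \text{ for all } v\notin S\},
\]
where $x_v$ is the $x$-coordinate of a minimal Weierstrass equation at $v$.

Lang \cite{Lan78} conjectured that over a number field the number of $S$-integral points on a quasi-minimal equation is at most $C^{1+r+\#S}$, with $C$ depending only on the field. This is open; see \cite{Amo26} for recent work. Hindry and Silverman \cite{HS88} proved an analogue over function fields of characteristic $0$. In characteristic $p$, Voloch \cite{Vol90} showed that $E(K)_S$ is finite if $E$ is non-isotrivial, but as far as we know no bound of Lang's shape was available for all such curves. We prove one, and we also treat the isotrivial curves, for which $E(K)_S$ can be infinite.

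Two definitions are needed for the latter. If $j\in k$, then $E$ becomes constant over a finite extension of $K$. Following \cite{Abr97}, we call a point \emph{stably $S$-integral} if it meets the zero section of the constant model only at places above $S$. By a \emph{Frobenius chain} we mean a set of points such that, of any two of them, one is the image of the other under a purely inseparable isogeny $E\to E$ defined over $\Kbar$ (degree one is allowed).

\begin{thm}
\label{thm:main}
There is an absolute constant $c>1$ with the following property. Let $E$ be an elliptic curve over $K$ with $\delta>0$, let $S$ be a finite set of places of $K$, and put
\[
B:=c^{1+r+\#S}\,(g+1)^{3r+4}.
\]
\begin{enumerate}
\item\label{main:i} Assume that $p=0$, or that $j$ is transcendental over $\F_p$. (This covers all non-isotrivial curves.) Then $\#E(K)_S\leq B$.
\item\label{main:ii} Assume that $p>0$ and that $j$ is algebraic over $\F_p$. Then $E(K)_S$ is a union of at most $B$ Frobenius chains. If $E(K)$ contains a stably $S$-integral point of infinite order, then $E(K)_S$ is infinite. Otherwise $\#E(K)_S\leq B$.
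\end{enumerate}
\end{thm}

Thus Lang's bound holds in every case where $E(K)_S$ is finite. The constant $c$ does not depend on $p$, and the places of $S$ are counted without their degrees. The theorem is obtained in \S\ref{sec:ub} by adding the contributions of points of small height (Corollary~\ref{cor:small}) and of large height (Proposition~\ref{prop:large}).

To recover Lang's own formulation, fix a place $\infty$ of $K$ and let $A$ be the ring of functions regular away from $\infty$. A Weierstrass equation with coefficients in $A$ is \emph{quasi-minimal} if the divisor of its discriminant on $\Spec A$ has the least possible degree.

\begin{cor}
\label{cor:lang}
There is a constant $C$, depending only on $g$ and $\deg\infty$, such that for every non-isotrivial $E/K$ and every finite set $S\ni\infty$, a quasi-minimal equation of $E$ has at most $C^{1+r+\#S}$ solutions in the ring of $S$-integers of $K$.
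\end{cor}

Let us compare this with what was known in characteristic $p$. Pacheco \cite{Pac98} adapted the method of Hindry and Silverman to semistable curves with $p>3$. Gillibert, Hallouin and Levin \cite{GHL25} obtain bounds from an estimate for the height of integral points, and Sedunova \cite{Sed17} gives a bound over $\F_q[t]$ in terms of the conductor. Concei\c{c}\~ao studied constant curves and some of their quadratic twists \cite{Con20}. He also constructed isotrivial and non-isotrivial curves over $\F_q(t)$ with arbitrarily many integral points, even up to Frobenius \cite{Con09}, so the rank cannot be removed from $B$.

For the curves $y^2=x^3+f(t)$ with $p\neq 2,3$, bounds exponential in $r$ were proved in \cite{GHL23} under hypotheses on the degree and the factorization of $f$. These include the existence of a simple factor. Theorem~\ref{thm:main} shows that this one hypothesis is enough.

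\begin{cor}
\label{cor:II}
If $E$ has reduction type $\mathrm{II}$ or $\mathrm{II}^*$ at some place outside $S$, then $\#E(K)_S\leq B$. In particular, if $p\neq 2,3$ and $f\in k[t]$ is sixth-power free with an irreducible factor of multiplicity $1$ or $5$, then $y^2=x^3+f(t)$ has at most $c^{2+r}$ solutions in $k[t]$.
\end{cor}

Our constant $c$ is effective but very large. Where they apply, the explicit bounds of \cite{HS88} and \cite{GHL23} are numerically much better.

The proof in characteristic $0$ rests on two estimates for the canonical height: a lower bound $\hh(P)\gg\delta$ for points of infinite order, and an upper bound $\hh(P)\ll \delta+g+\deg S$ for $S$-integral points. The first survives in characteristic $p$. The versions in \cite{Nas16,AHP21} lose a power of the inseparable degree of $j$, and explicit bounds in characteristic $p$ have recently been given by Gao and Gu \cite{GG26}. We prove the version that we need in \S\ref{sec:heights}, and claim no priority for it. The second estimate is false in characteristic $p$, even for non-isotrivial curves over $\F_p(t)$ (see \S\ref{sec:example}). Roth's theorem, which replaces it over number fields \cite{Sil87}, is false as well. The main task is therefore to count integral points of arbitrarily large height.

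For this we divide a point by $\ell=2$ or $3$, and obtain solutions of $u+u'=1$ in a field which depends only on its class modulo $\ell E(K)$ (\S\ref{sec:descent}). This reduction is classical. So is the plan of combining a gap principle with an $abc$-type inequality that limits the range of heights; see \cite{Eve86}, and \cite{GHL23} for its use inside descent classes. However, our solutions are only approximately $S$-units, the rank of the group they generate is not controlled, and the genus of the field is not bounded. Hence the theorem of Koymans and Pagano \cite{KP17} on the unit equation in characteristic $p$ does not apply. In \S\ref{sec:units} we extract $p$-th roots and play Mason's inequality against Castelnuovo's, which confines the heights to a controlled number of dyadic ranges. The number of roots extracted is then recovered from the moduli of $E$, unless these are algebraic over $\F_p$.


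\section{Heights}
\label{sec:heights}

The following hypotheses are in force until the end of \S\ref{sec:ub}:
\begin{itemize}
\item[(Hyp 1)] $K$ is a function field of genus $g$ whose constant field $k$ is perfect, of characteristic $p\geq 0$.
\item[(Hyp 2)] $E$ is an elliptic curve over $K$ with $\delta>0$.
\end{itemize}

Let $M/K$ be a finite extension. We identify a place $w$ of $M$ with its valuation onto $\Z$, and give it the weight $d_w:=[k(w):k]/[M:K]$. The height of $a\in M$ is
\[
h(a):=\sum_w d_w\max\{0,-w(a)\}.
\]
It does not depend on $M$. Both $h(ab)$ and $h(a+b)$ are at most $h(a)+h(b)$, and for $a\neq 0$ we have
\[
h(1/a)=h(1-a)=h(a),\qquad \sum_w d_w|w(a)|=2h(a).
\]
If $a\notin\kbar$, then $h(a)\geq 1/[M:K]$, and $h(a)=[F:\kbar(a)]/[F:K\kbar]$ for every finite extension $F$ of $K\kbar$ containing $a$.

For a place $v$ of $K$, let $\Delta_v$ be the discriminant of a minimal equation of $E$ at $v$. For $w\mid v$ we put $\delta_w:=w(\Delta_v)$, so that $\sum_w d_w\delta_w=\delta$.

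The canonical height of $P\in E(M)\setminus\{O\}$ is a sum $\hh(P)=\sum_w d_w\lambda_w(P)$ of N\'eron local heights, which do not depend on a choice of equation. We use three standard facts about them; see \cite[Chap.~III]{Lan78}, \cite[Theorem~4.1]{Sil90} and \cite[IV.9, VI.4]{Sil94}.
\begin{itemize}
\item[(L1)] For a $w$-integral Weierstrass equation with discriminant $\Delta$,
\[
-\tfrac{1}{24}\max\{0,-w(j)\}\leq \lambda_w(P)-\tfrac12\max\{0,-w(x(P))\}\leq \tfrac1{12}w(\Delta).
\]
Equality holds on the right if $P$ reduces to a nonsingular point.
\item[(L2)] If $E$ has split multiplicative reduction at $v$, there is a homomorphism $\alpha_v:E(K)\to\frac{1}{\delta_v}\Z/\Z$ such that $\lambda_v(P)\geq \frac12\delta_v\mathbf{B}(\alpha_v(P))$ for $P\neq O$. Here $\mathbf{B}(x)=\sum_{m\geq1}\cos(2\pi mx)/(\pi m)^2$ is the periodic second Bernoulli function.
\item[(L3)] If $E$ has additive reduction at $v$, its component group has order at most $4$. Hence $\lambda_v(12P)\geq\delta_v/12$ for all $P\in E(K)$ with $12P\neq O$.
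\end{itemize}

\begin{thm}
\label{thm:lower}
Put $\sigma:=24g+13$. Every torsion point of $E(K)$ has order at most $24\sigma^2$, and every $P\in E(K)$ of infinite order satisfies
\[
\hh(P)\geq 10^{-5}\sigma^{-6}\,\delta.
\]
\end{thm}

\begin{cor}
\label{cor:small}
For $X>0$, the number of $P\in E(K)$ with $\hh(P)\leq X\delta$ is at most
\[
576\,\sigma^4\bigl(1+2\sqrt{10^5X}\,\sigma^3\bigr)^r.
\]
\end{cor}

\begin{proof}
The torsion subgroup has at most two generators and exponent at most $24\sigma^2$. In a lattice of rank $r$ with minimal distance at least $\rho$, a ball of radius $R$ contains at most $(1+2R/\rho)^r$ points. Apply this to $E(K)$ modulo torsion, with the norm $\hh^{1/2}$.
\end{proof}

Since $k$ is perfect, extending it to $\kbar$ changes none of $g$, $\delta$, $\hh$. For the rest of this section we therefore assume that $k=\kbar$. Let $s$ be the number of places of multiplicative reduction. Write $\delta=\delta_{\rm m}+\delta_{\rm a}$ for the contributions of the multiplicative and the additive places, and note that $s+\delta_{\rm a}\geq1$. The first lemma is the averaging argument of \cite{HS88}.

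\begin{lem}
\label{lem:average}
If $\delta\leq\sigma(s+\delta_{\rm a})$, then the conclusions of Theorem~\ref{thm:lower} hold.
\end{lem}

\begin{proof}
Let $n=2\sigma^2$, let $P\in E(K)$ and put $Q=12P$. Suppose that $iQ\neq O$ for $1\leq i\leq n$. With $\omega_i=1-i/(n+1)$, the Fej\'er kernel $\Phi(x)=1+2\sum_{i=1}^n\omega_i\cos(2\pi ix)$ is nonnegative, and equals $n+1$ on $\Z$. At a multiplicative place, keeping only the terms $\Phi(m\alpha_v(Q))$ with $\delta_v\mid m$, we deduce from (L2) that
\[
\sum_{i=1}^n\omega_i\lambda_v(iQ)\geq\frac{\delta_v}{2}\sum_{m\geq1}\frac{\Phi(m\alpha_v(Q))-1}{2\pi^2m^2}\geq\frac{n}{24\delta_v}-\frac{\delta_v}{24}.
\]
At an additive place the same sum is at least $n\delta_v/24$, by (L3) and $\sum\omega_i=n/2$. At a good place it is nonnegative. Summing over $v$ and using the Cauchy--Schwarz inequality,
\[
n^3\hh(Q)\geq\sum_{i=1}^n\omega_i\hh(iQ)\geq\frac{n}{24}\Bigl(\sum_{v\ \rm mult}\frac1{\delta_v}+\delta_{\rm a}\Bigr)-\frac{\delta}{24}\geq\frac{n(s+\delta_{\rm a})^2}{24\delta}-\frac{\delta}{24}\geq\frac{\delta}{24}.
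\]
Thus $\hh(P)\geq\delta/(27648\,\sigma^6)$. This is impossible for a torsion point, whose order is therefore at most $12n$.
\end{proof}

The hypothesis of Lemma~\ref{lem:average} can fail in characteristic $p$, but then all rational points come from Frobenius. The differential $\theta$ in the next proof is a form of the Frobenius descent map of \cite{Ulm91,Vol90}.

\begin{lem}
\label{lem:szpiro}
If $\delta>\sigma(s+\delta_{\rm a})$, then $p>0$, $j\notin k$, and $E\simeq E'^{(p)}$ for an elliptic curve $E'/K$ such that the Frobenius map $E'(K)\to E(K)$ is surjective.
\end{lem}

\begin{proof}
If $j\in k$ then $\delta=\delta_{\rm a}$, so $j\notin k$. By Ogg's formula \cite{Ogg67}, the conductor exponent at $v$ is at most $\delta_v$. Hence the conductor has degree at most $s+\delta_{\rm a}$. If $p=0$ or $j\notin K^p$, Szpiro's inequality \cite{HS88,PS00} bounds $\delta$ by six times the sum of $2g-2$ and the degree of the conductor, contrary to our assumption. So $p>0$ and $j\in K^p$.

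Choose $E'/K$ with invariant $j^{1/p}$. The only automorphisms of $E_{\Kbar}$ are $\pm1$, so $E$ is a quadratic twist of $E'^{(p)}$. After twisting $E'$ by the same character, we have $E\simeq E'^{(p)}$.

Suppose that $P\in E(K)$ is not in the image of $E'(K)$. Raising the coefficients of an equation of $E'$ to the $p$-th power gives an equation of $E$ with coefficients $a_i\in K^p$ and discriminant $\Delta$. On it $P=(x,y)$, with $dx$ and $dy$ not both zero. Since $da_i=0$, there is a unique differential $\theta\neq0$ of $K$ such that
\begin{equation}
\label{eq:theta}
dx=(2y+a_1x+a_3)\,\theta,\qquad dy=(3x^2+2a_2x+a_4-a_1y)\,\theta.
\end{equation}
The $12$-fold differential $\Theta:=\Delta\theta^{12}$ is unaffected by changes of Weierstrass coordinates whose coefficients are $p$-th powers.

Take a prime $q\geq3$ different from $p$, and let $L=K(E[q])$, of degree $n$ and genus $g_L$. Both $E$ and $E'$ are semistable over $L$. Let $Z$ be the set of their bad places over $L$. At a place $w$ of $L$, we compute $\Theta$ using the $p$-th power of a minimal equation of $E'$ over the completion $L_w$.

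If $w\notin Z$, then $\Delta$ is a unit and $\theta$ is regular. Indeed, if $x$ and $y$ are integral, one of the two coefficients in \eqref{eq:theta} is a unit. If they are not, then $\theta=(1+a_1z+\cdots)\,dz$, where $z=-x/y$ vanishes at $w$ and the series has integral coefficients.

If $w\in Z$, we use the Tate equation, whose parameter is a $p$-th power. Then $w(\Delta)=-w(j)$, and $\theta=d\zeta/\zeta$, where $\zeta\in L_w^\times$ is a Tate coordinate of $P$. So $\theta$ has at most a simple pole.

Summing $\ord_w\Theta$ over all $w$ gives
\begin{equation}
\label{eq:szpiroL}
n\,h(j)\leq 12\,(2g_L-2+\#Z).
\end{equation}

We now bound the right-hand side. Let $\mathfrak d_w$ be the different exponent of $L/K$ at $w$. The extension is unramified at good places. It is tame at a multiplicative place $v$, so that $\sum_{w\mid v}(\mathfrak d_w+1)=n$. At an additive place $v$, the ramification groups $G_i$ at $w$ act faithfully on $E[q]$, whence
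\[
\mathfrak d_w+1=|G_0|+\sum_{i\geq1}(|G_i|-1)\leq|G_0|+\sum_{i\geq1}|G_i|\codim E[q]^{G_i}=|G_0|\,(1+\Sw_v).
\]
Here $\Sw_v$ is the Swan conductor of $E$, and $1+\Sw_v\leq\delta_v$ by Ogg's formula. So $\sum_{w\mid v}(\mathfrak d_w+1)\leq n\delta_v$. The Riemann--Hurwitz formula now gives $2g_L-2+\#Z\leq n(2g-2+s+\delta_{\rm a})$. As $\delta_{\rm m}\leq h(j)$, it follows from \eqref{eq:szpiroL} that
\[
\delta\leq 12(2g-2)+12s+13\delta_{\rm a}\leq\sigma(s+\delta_{\rm a}),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We argue by induction on the integer $h(j)$. If Lemma~\ref{lem:average} applies, we are done. Otherwise let $E'$ be as in Lemma~\ref{lem:szpiro}, with minimal discriminant of degree $\delta'$. Then $h(j(E'))=h(j)/p<h(j)$. Also $\delta\leq p\delta'$, because the $p$-th power of an integral equation is integral. Every $P\in E(K)$ is the image of some $P'\in E'(K)$. This point has the same order as $P$, and $\hh(P)=p\,\hh(P')$. The theorem for $E'$ thus implies the theorem for $E$.
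\end{proof}


\section{Descent to the unit equation}
\label{sec:descent}

We return to an arbitrary perfect field $k$. Put $\ell=2$ if $p\neq2$, and $\ell=3$ if $p=2$. Let $T_1,\dots,T_\kappa$ represent the nonzero points of $E[\ell]$ up to sign, so that $\kappa=3$ or $4$. Given a Weierstrass equation, we write $e_i=x(T_i)$ and
\[
\xi:=\frac{x-e_1}{e_2-e_1},\qquad\mu_i:=\xi(T_i),\qquad u_i:=\frac{\xi}{\mu_i}=\frac{x-e_1}{e_i-e_1}\qquad(2\leq i\leq\kappa).
\]
Two $x$-coordinates differ by an affine substitution, so $\xi$, $\mu_i$ and $u_i$ do not depend on the equation. Note that $u_2=\xi$, and that $u_2/u_i=\mu_i$ is a constant function on $E$.

\begin{lem}[Key Lemma]
\label{lem:key}
There is an absolute constant $N\geq1$ with the following property. Let $P\in E(K)_S$, let $\ell R=P$, and let $M$ be a finite extension of $K(E[\ell],R)$. Then $u_i(R)\neq0,1,\infty$, and for $2\leq i\leq\kappa$:
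\begin{enumerate}
\item\label{key:i} $\sum_{w\nmid S}d_w\bigl(|w(u_i(R))|+|w(1-u_i(R))|\bigr)\leq2N\delta$, the sum being over the places of $M$ not above $S$;
\item\label{key:ii} $h(\mu_i)\leq N\delta$;
\item\label{key:iii} $h(u_2(R))\geq\frac29\hh(P)-\frac16\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion holds because $R\notin E[\ell]$.

Write $x\circ[\ell]=\phi(x)/\psi(x)$ with the usual polynomials $\phi,\psi\in\Z[a_1,\dots,a_6][x]$. Here $\phi$ is monic of degree $\ell^2$, and $\psi$ has degree $\ell^2-1$. If $\ell=2$, put $\psi_0=\psi$. If $\ell=3$, let $\psi_0$ be the $3$-division polynomial, so that $\psi=\psi_0^2$. In both cases $\psi_0$ is $\prod_i(x-e_i)$ times a power of $\ell$. Over any field in which $\ell\Delta\neq0$, the polynomials $\phi$ and $\psi$ are coprime and $\psi_0$ is separable. Hence there is an $N\geq1$, which we choose to work for both values of $\ell$, such that
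\begin{equation}
\label{eq:null}
(\ell\Delta)^N\in(\phi,\psi)\cap(\psi_0,\psi_0')\qquad\text{in }\Z[a_1,\dots,a_6][x].
\end{equation}

Let $w\mid v$ be a place of $M$, and use a minimal equation at $v$. Since $\ell$ is a unit, the $e_i$ are $w$-integral. Evaluating \eqref{eq:null} at $e_i$ shows that $w(\phi(e_i))$ and $w(\psi_0'(e_i))$ are at most $N\delta_w$. The second of these bounds implies that
\begin{equation}
\label{eq:ee}
0\leq w(e_i-e_{i'})\leq N\delta_w\qquad(i\neq i').
\end{equation}
Thus $|w(\mu_i)|\leq N\delta_w$ for every $w$, which proves \ref{key:ii}.

Suppose that $v\notin S$. Then $x(R)$ is a root of the monic integral polynomial $\phi-x(P)\psi$, so it is integral. In the valuation ring of $w$, the element $x(R)-e_i$ divides $\psi(x(R))$. It therefore divides $\phi(x(R))=x(P)\psi(x(R))$, and hence $\phi(e_i)$. This gives
\begin{equation}
\label{eq:xe}
0\leq w(x(R)-e_i)\leq N\delta_w\qquad(1\leq i\leq\kappa).
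\end{equation}
Since $1-u_i=(e_i-x)/(e_i-e_1)$, statement \ref{key:i} follows from \eqref{eq:ee} and \eqref{eq:xe}.

Finally, let $w$ be arbitrary. If $w(x(R))<0$, then $w(u_2(R))=w(x(R))-w(e_2-e_1)\leq w(x(R))$. So (L1) gives $\lambda_w(R)\leq\frac12\max\{0,-w(u_2(R))\}+\delta_w/12$ in all cases. Summing over $w$, we get $\hh(R)\leq\frac12h(u_2(R))+\delta/12$. As $\hh(P)\leq9\hh(R)$, this proves \ref{key:iii}.
\end{proof}

The next lemma says that the $\mu_i$ determine the curve together with the function $\xi$.

\begin{lem}
\label{lem:normal}
Over $\Kbar$, the curve $E$ has a Weierstrass equation whose $x$-coordinate is $\xi$, with the following property. If $p>0$, $f\geq1$ and $\mu_i^{p^f}=\mu_i$ for all $i$, then its coefficients lie in $\F_{p^f}$. In that case $j\in\F_{p^f}$, and
\[
\varphi_f:(\xi,y)\longmapsto(\xi^{p^f},y^{p^f})
\]
is a purely inseparable isogeny from $E_{\Kbar}$ to itself.
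\end{lem}

\begin{proof}
If $\ell=2$, take the Legendre equation $y^2=\xi(\xi-1)(\xi-\mu_3)$. If $\ell=3$, and so $p=2$, there is an equation $y^2+a_1xy+a_3y=x^3$ on which $T_1=(0,0)$. After rescaling we have $e_2=1$, that is, $x=\xi$. The $3$-division polynomial is $x(x^3+a_1^2x^2+a_1a_3x+a_3^2)$. Hence $a_1^2=\mu_2+\mu_3+\mu_4$ and $a_3^2=\mu_2\mu_3\mu_4$, and the claim follows.
\end{proof}


\section{Approximate $S$-units}
\label{sec:units}

This section does not involve $E$. Let $M/K$ be a separable extension of degree at most $n$, and let $1\leq b\leq3$. We say that a tuple $\mathbf a=(a_1,\dots,a_b)$ of elements of $M\setminus\{0,1\}$ is \emph{admissible} if $H(\mathbf a):=h(a_1)$ is positive and, for every $i$,
\begin{subequations}
\begin{align}
\sum_{w\nmid S}d_w\bigl(|w(a_i)|+|w(1-a_i)|\bigr)&\leq\tfrac1{10}H(\mathbf a),\label{A1}\\
h(a_i/a_1)&\leq\tfrac1{10}H(\mathbf a).\label{A2}
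\end{align}
\end{subequations}
By \eqref{A2}, an admissible tuple satisfies
\begin{equation}
\label{eq:comparable}
\tfrac9{10}H(\mathbf a)\leq h(a_i)=h(1-a_i)\leq\tfrac{11}{10}H(\mathbf a).
\end{equation}
We call $\mathbf a$ \emph{primitive} if $p=0$ or some $a_i$ is not in $M^p$. When $p>0$, the conditions \eqref{A1} and \eqref{A2} are invariant under taking $p$-th powers. So every admissible tuple is the $p^m$-th power of a primitive admissible tuple, for a unique $m\geq0$.

Our goal is the following bound, in which the genus of $M$ plays no role.

\begin{thm}
\label{thm:units}
The number of primitive admissible tuples in $M^b$ is at most
\[
2^{n+\#S}\cdot1081^{6n\#S}\cdot\bigl(1+\log_2(46n(g+1))\bigr).
\]
\end{thm}

\subsection{The inequalities of Mason and Castelnuovo}

We recall two facts about a function field $F$ over $\kbar$, of genus $g_F$.

Mason's inequality \cite{Mas84} states that if $a\in F$ and $da\neq0$, then
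\begin{equation}
\label{eq:mason}
[F:\kbar(a)]\leq2g_F-2+\#\{\text{places of $F$ at which } a\in\{0,1,\infty\}\}.
\end{equation}
It follows from the Riemann--Hurwitz formula for the separable map $a$, in any characteristic.

Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti09} states that if $F$ is the compositum of two subfields of genera $g_1,g_2$ and of finite indices $n_1,n_2$, then
\begin{equation}
\label{eq:castelnuovo}
g_F\leq n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\end{equation}
No separability is required here.

To an admissible tuple $\mathbf a$ we attach the field $L=K(a_1,\dots,a_b)\subset M$. We also attach the set $T$ of those $v\in S$ above which one of the $a_i$ or $1-a_i$ has a zero or a pole. Let $F=L\kbar$ and $n'=[F:K\kbar]$, and put
\[
\beta(L,T):=1+\frac{2g_F}{n'}+\deg T,\qquad\text{where }\deg T=\sum_{v\in T}\deg v.
\]

\begin{lem}
\label{lem:range}
If $\mathbf a$ is primitive and admissible, then
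\[
\frac{\beta(L,T)}{23n(g+1)}\leq H(\mathbf a)\leq2\beta(L,T).
\]
\end{lem}

\begin{proof}
Write $H=H(\mathbf a)$. Since $\mathbf a$ is primitive and $k$ is perfect, there is an $i$ such that $da_i\neq0$ in $F$. Consider the places of $F$ at which $a_i\in\{0,1,\infty\}$. At most $n'\deg T$ of them lie above $S$, and by \eqref{A1} at most $n'H/10$ do not. Dividing \eqref{eq:mason} by $n'$, we find
\[
\tfrac9{10}H\leq h(a_i)\leq\frac{2g_F}{n'}+\deg T+\tfrac1{10}H,
\]
which implies the upper bound.

For the lower bound we estimate each term of $\beta(L,T)$. Every $v\in T$ lies below a zero or pole $w$ of one of the $2b$ functions $a_i$, $1-a_i$, and $d_w\geq(\deg v)/n$. By \eqref{eq:comparable},
\[
\deg T\leq n\cdot2b\cdot2\cdot\tfrac{11}{10}H\leq14nH.
\]
Next put $F_0=K\kbar$ and $F_i=F_{i-1}(a_i)$, and let $\gamma_i=g_{F_i}/[F_i:F_0]$. The field $F_i$ is the compositum of $F_{i-1}$ and of the rational field $\kbar(a_i)$, and the latter has index $[F_i:F_0]\,h(a_i)$. So \eqref{eq:castelnuovo} gives $\gamma_i\leq\gamma_{i-1}+n\,h(a_i)$. Since $\gamma_0=g$ and $F_b=F$, we obtain $g_F/n'\leq g+4nH$. Finally $nH\geq1$, so that
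\[
\beta(L,T)\leq1+2g+22nH\leq23n(g+1)H.\qedhere
\]
\end{proof}

\subsection{A gap principle}

The following argument is in the spirit of \cite{Eve86}.

\begin{lem}
\label{lem:gap}
For every $H_0>0$, there are at most $1081^{6n\#S}$ admissible tuples with $H_0\leq H(\mathbf a)\leq2H_0$.
\end{lem}

\begin{proof}
Let $\nu(\mathbf a)$ be the real vector with coordinates $d_ww(a_i)$ and $d_ww(1-a_i)$, where $1\leq i\leq b$ and $w$ runs over the places of $M$ above $S$. It has at most $6n\#S$ coordinates. By \eqref{eq:comparable}, the sum of their absolute values satisfies $\|\nu(\mathbf a)\|_1\leq27H_0$.

We claim that $\|\nu(\mathbf a)-\nu(\mathbf a')\|_1\leq H_0/10$ implies $\mathbf a=\mathbf a'$. Fix $i$, and set
\[
y=\frac{a_i'}{a_i},\qquad z=\frac{1-a_i'}{1-a_i},\qquad\text{so that}\qquad(y-z)\,a_i=1-z.
\]
Using the assumption at the places above $S$, and \eqref{A1} for both tuples at the other places, we get
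\[
2h(y)+2h(z)=\sum_wd_w\bigl(|w(y)|+|w(z)|\bigr)\leq\frac{H_0}{10}+\frac{2H_0}{10}+\frac{2H_0}{10}=\frac{H_0}{2}.
\]
If $y\neq z$, then $h(a_i)\leq h(1-z)+h(y-z)\leq h(y)+2h(z)\leq H_0/2$, which contradicts \eqref{eq:comparable}. Hence $y=z$, so $z=1$ and $a_i'=a_i$. This proves the claim.

The balls of radius $H_0/20$ around the vectors $\nu(\mathbf a)$ are therefore disjoint. They lie in the ball of radius $27H_0+H_0/20$ around the origin. Comparing volumes bounds their number by $541^{6n\#S}$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
A separable extension of degree at most $n$ has at most $2^n$ intermediate fields. So there are at most $2^{n+\#S}$ pairs $(L,T)$. For each pair, Lemma~\ref{lem:range} places $H(\mathbf a)$ in an interval which is covered by at most $1+\log_2(46n(g+1))$ intervals of the form $[H_0,2H_0]$. It remains to apply Lemma~\ref{lem:gap}.
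\end{proof}


\section{Counting integral points}
\label{sec:ub}

\subsection{Points of large height}

With $N$ as in Lemma~\ref{lem:key}, we call a point $P\in E(K)_S$ \emph{large} if $\hh(P)>91N\delta$. In particular, a large point has infinite order.

\begin{prop}
\label{prop:large}
There is an absolute constant $c_1$ such that the large points can be divided into at most $3^r\,c_1^{1+\#S}\log(g+2)$ classes, with the following property. One can attach an integer $m(P)\geq0$ to each large point $P$, equal to $0$ if $p=0$, so that whenever $P$ and $P'$ are in the same class and $f:=m(P')-m(P)\geq0$:
\begin{enumerate}
\item\label{large:i} if $f=0$, then $P'=\pm P$;
\item\label{large:ii} if $f>0$, then $j\in\F_{p^f}$, the isogeny $\varphi_f$ of Lemma~\ref{lem:normal} is defined, and $P'=\pm\varphi_f(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
There are at most $\ell^{r+2}$ cosets of $\ell E(K)$ in $E(K)$. Fix one of them, say $P_0+\ell E(K)$. Choose $R_0$ with $\ell R_0=P_0$, and let $M=K(E[\ell],R_0)$. As $\ell\neq p$, this is a separable extension of $K$, of degree at most $\ell^2\cdot\#\GL_2(\F_\ell)\leq432$.

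For each large point $P$ in the coset, choose $R\in R_0+E(K)$ with $\ell R=P$. Consider the tuple
\[
\mathbf u(P)=(u_2(R),\dots,u_\kappa(R))\in M^{\kappa-1}.
\]
By Lemma~\ref{lem:key}~\ref{key:iii}, we have $h(u_2(R))\geq20N\delta>0$. Parts \ref{key:i} and \ref{key:ii} of that lemma then give \eqref{A1} and \eqref{A2}, since $u_i(R)/u_2(R)=1/\mu_i$. So $\mathbf u(P)$ is admissible. If $p>0$, write
\[
\mathbf u(P)=\mathbf a(P)^{p^{m(P)}}
\]
with $\mathbf a(P)$ primitive. If $p=0$, put $\mathbf a(P)=\mathbf u(P)$ and $m(P)=0$.

We put two points in the same class if they lie in the same coset and have the same tuple $\mathbf a$. Theorem~\ref{thm:units}, with $n=432$, gives the stated bound for the number of classes.

Let $P=\ell R$ and $P'=\ell R'$ be in the same class. If $f=0$, then $\xi(R')=\xi(R)$, so $R'=\pm R$ and $P'=\pm P$. If $f>0$, then $u_i(R')=u_i(R)^{p^f}$ for all $i$. Taking ratios,
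\[
\mu_i=\frac{u_2(R')}{u_i(R')}=\Bigl(\frac{u_2(R)}{u_i(R)}\Bigr)^{p^f}=\mu_i^{p^f}.
\]
So Lemma~\ref{lem:normal} applies, and $\xi(R')=\xi(R)^{p^f}=\xi(\varphi_f(R))$. Hence $R'=\pm\varphi_f(R)$, and we conclude by multiplying by $\ell$.
\end{proof}

\subsection{Curves with $j$ algebraic over $\F_p$}

In this subsection $p>0$ and $j$ is algebraic over $\F_p$. Over a finite extension, $E$ has an equation with coefficients in a finite field. For any such equation, (L1) reads
\begin{equation}
\label{eq:constant}
\lambda_w(P)=\tfrac12\max\{0,-w(x(P))\}.
\end{equation}
So $\lambda_v(P)\geq0$ for all $v$, and a point $P\neq O$ is stably $S$-integral if and only if $\lambda_v(P)=0$ for all $v\notin S$.

\begin{lem}
\label{lem:infinite}
If $E(K)$ contains a stably $S$-integral point $P$ of infinite order, then $E(K)_S$ is infinite.
\end{lem}

\begin{proof}
Let $E_0$ be an elliptic curve over $\F_p(j)\subset K$ with invariant $j$. Let $\iota:E\to E_0$ be an isomorphism over a separable closure of $K$. Choose a positive power $\pi_0$ of the Frobenius endomorphism of $E_0$ which commutes with all geometric automorphisms of $E_0$. The Galois conjugates of $\iota$ differ from $\iota$ by such automorphisms, so $\pi=\iota^{-1}\pi_0\iota$ is defined over $K$.

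The points $\pi^i(P)\in E(K)$, for $i\geq0$, have distinct heights. By \eqref{eq:constant}, they satisfy $\lambda_v(\pi^i(P))=(\deg\pi)^i\lambda_v(P)=0$ for all $v\notin S$. On the other hand, a point $Q$ with $v(x_v(Q))<0$ has $\lambda_v(Q)>0$, by the equality case of (L1). Hence all the $\pi^i(P)$ belong to $E(K)_S$.
\end{proof}

\begin{lem}
\label{lem:short}
If $E(K)$ contains no stably $S$-integral point of infinite order, then each class in Proposition~\ref{prop:large} has at most $16$ elements.
\end{lem}

\begin{proof}
Let $P$ be an element of the class with $m(P)$ minimal. By assumption there is a place $v\notin S$ with $\lambda_v(P)>0$. Let $P'$ be in the same class, with $f=m(P')-m(P)>0$. We work with the equation of Lemma~\ref{lem:normal}, whose coefficients lie in $\F_{p^f}$.

By \eqref{eq:constant}, we have $\lambda_v(P')=p^f\lambda_v(P)>0$. Since $P'$ is $S$-integral, (L1) gives $\lambda_v(P')\leq\delta_v/12$. In particular $v$ is a bad place, and it is additive because $j$ is constant.

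Above $v$, the point $P$ lies in the formal group of the constant equation, and $\lambda_v(P)$ is the valuation of its formal parameter. Multiplication by $12$ on this formal group is a power series with constant coefficients. Its order of vanishing is the inseparable degree of $[12]$, which is at most $144$. So $\lambda_v(12P)\leq144\lambda_v(P)$. Together with (L3), this yields
\[
p^f\lambda_v(P)\leq\delta_v/12\leq\lambda_v(12P)\leq144\,\lambda_v(P).
\]
Thus $f\leq7$. By Proposition~\ref{prop:large}~\ref{large:i}, each of the values $0,\dots,7$ of $f$ accounts for at most two points.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sigma\leq24(g+1)$. By Corollary~\ref{cor:small} with $X=91N$, the number of points of $E(K)_S$ which are not large is at most $c_2^{1+r}(g+1)^{3r+4}$, for an absolute constant $c_2$. Choose the absolute constant $c$ so that
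\[
c_2^{1+r}(g+1)^{3r+4}+16\cdot3^rc_1^{1+\#S}\log(g+2)\leq B
\]
for all values of $r$, $\#S$ and $g$.

Under the hypothesis of \ref{main:i}, case \ref{large:ii} of Proposition~\ref{prop:large} cannot occur. Each class of large points then has at most two elements, and $\#E(K)_S\leq B$.

Under the hypothesis of \ref{main:ii}, each class of large points is a Frobenius chain, and each of the remaining points forms a chain by itself. The other two assertions follow from Lemmas~\ref{lem:infinite} and~\ref{lem:short}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lang}]
Start from any equation over $A$. On $\Spec A$ the divisor of its discriminant is $\mathcal D+12U$, where $\mathcal D$ is the minimal discriminant and $U\geq0$. Choose $m\in\Z$ such that $g\leq\deg(U+m\infty)<g+\deg\infty$. By the Riemann--Roch theorem, there is a $u\in K^\times$ such that the divisor $U'=U-\divisor(u)$ is effective on $\Spec A$, of degree less than $g+\deg\infty$. The Chinese remainder argument in the proof of \cite[Proposition~VIII.8.2]{Sil09}, with scaling factor $u$, produces an equation over $A$ whose discriminant has divisor $\mathcal D+12U'$.

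It follows that a quasi-minimal equation fails to be minimal at fewer than $g+\deg\infty$ places of $\Spec A$. Let $S'$ be the union of $S$ and these places. The solutions in $S$-integers belong to $E(K)_{S'}$, and Theorem~\ref{thm:main}~\ref{main:i} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:II}]
At a place $v$ of type $\mathrm{II}$ or $\mathrm{II}^*$ the component group is trivial. So (L1) gives $\lambda_v(P)\geq\delta_v/12>0$ for every $P\in E(K)\setminus\{O\}$. If $v\notin S$, there is thus no stably $S$-integral point, and both parts of Theorem~\ref{thm:main} give $\#E(K)_S\leq B$. For the second statement take $S=\{\infty\}$. The equation $y^2=x^3+f(t)$ is minimal at all finite places, and it has type $\mathrm{II}$ (resp. $\mathrm{II}^*$) at a factor of $f$ of multiplicity $1$ (resp. $5$).
\end{proof}


\section{An example}
\label{sec:example}

We check that large points really occur on non-isotrivial curves, so that Theorem~\ref{thm:main} cannot be deduced from Theorem~\ref{thm:lower} and an upper bound for the height that is linear in $\delta$. The construction is the familiar one of applying Frobenius to a point on a quadratic twist; compare \cite[\S2]{Con09}.

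\begin{prop}
Let $p$ be odd, $K=\F_p(t)$ and $S=\{\infty\}$. For every power $q\geq p$ of $p$, there are a non-isotrivial curve $E/K$ with $\delta\leq24q$ and a point $P\in E(K)_S$ with $\hh(P)\geq q^2/2-q$.
\end{prop}

\begin{proof}
Let $f=t^q+2t+2$ and $D=f(f-1)(f-t)$. The three factors of $D$ are separable, and they are pairwise coprime because $f(0)\neq0$ and $f(1)\neq1$. Consider
\[
E:\ y^2=x(x-D)(x-t^qD),\qquad P=\bigl(Df^q,\ D^{(q+3)/2}\bigr).
\]
The point lies on the curve, since $f^q-1=(f-1)^q$ and $f^q-t^q=(f-t)^q$. We have
\[
\Delta=16D^6t^{2q}(t-1)^{2q},\qquad c_4=16D^2(t^2-t+1)^q,\qquad h(j)=6q.
\]
At $t=0$ and $t=1$ we have $v(c_4)\leq2$, and at the other finite places $v(\Delta)\leq6$. So the equation is minimal at all finite places, and $P\in E(K)_S$.

The substitution $x=t^{4q}x'$, $y=t^{6q}y'$ gives an equation which is integral at infinity, whence $\delta\leq24q$. On this equation $x'(P)$ has a pole of order $q^2-q$ at infinity. Summing the lower bound in (L1) over all places, we get $\hh(P)\geq\frac12(q^2-q)-\frac14q$.
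\end{proof}


\begin{thebibliography}{AHP21}

\bibitem[Abr97]{Abr97}
D.~Abramovich, \emph{Uniformity of stably integral points on elliptic curves}, Invent. Math. \textbf{127} (1997), 307--317.

\bibitem[AHP21]{AHP21}
P.~Autissier, M.~Hindry and F.~Pazuki, \emph{Regulators of elliptic curves}, Int. Math. Res. Not. IMRN (2021); \texttt{arXiv:1805.03484}.

\bibitem[Amo26]{Amo26}
C.~Amoyal, \emph{On the arithmetic of integral points on elliptic curves}, \texttt{arXiv:2612.06352}, 2026.

\bibitem[Con09]{Con09}
R.~Concei\c{c}\~ao, \emph{Elliptic curves over function fields with a large set of integral points}, \texttt{arXiv:0910.3417}, 2009.

\bibitem[Con20]{Con20}
R.~Concei\c{c}\~ao, \emph{On integral points on isotrivial elliptic curves over function field}, \texttt{arXiv:2003.05589}, 2020.

\bibitem[Eve86]{Eve86}
J.-H.~Evertse, \emph{On equations in two $S$-units over function fields of characteristic $0$}, Acta Arith. \textbf{47} (1986), 233--253.

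\bibitem[GG26]{GG26}
Z.~Gao and K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, \texttt{arXiv:2608.22285}, 2026.

\bibitem[GHL23]{GHL23}
J.~Gillibert, E.~Hallouin and A.~Levin, \emph{Integral points on elliptic curves with $j$-invariant $0$ over $k(t)$}, arXiv preprint, 2023.

\bibitem[GHL25]{GHL25}
J.~Gillibert, E.~Hallouin and A.~Levin, \emph{Counting rational points on elliptic and hyperelliptic curves over function fields}, \texttt{arXiv:2510.13292}, 2025.

\bibitem[HS88]{HS88}
M.~Hindry and J.~H.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem[KP17]{KP17}
P.~Koymans and C.~Pagano, \emph{On the equation $x_1+x_2=1$ in finitely generated multiplicative groups in positive characteristic}, Q. J. Math. \textbf{68} (2017), 923--934.

\bibitem[Lan78]{Lan78}
S.~Lang, \emph{Elliptic curves: Diophantine analysis}, Grundlehren Math. Wiss., vol.~231, Springer, 1978.

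\bibitem[Mas84]{Mas84}
R.~C.~Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser., vol.~96, Cambridge University Press, 1984.

\bibitem[Nas16]{Nas16}
B.~Naskr\k{e}cki, \emph{Divisibility sequences of polynomials and heights estimates}, New York J. Math. \textbf{22} (2016), 989--1020.

\bibitem[Ogg67]{Ogg67}
A.~P.~Ogg, \emph{Elliptic curves and wild ramification}, Amer. J. Math. \textbf{89} (1967), 1--21.

\bibitem[Pac98]{Pac98}
A.~Pacheco, \emph{Integral points on elliptic curves over function fields of positive characteristic}, Bull. Austral. Math. Soc. \textbf{58} (1998), 353--357.

\bibitem[PS00]{PS00}
J.~Pesenti and L.~Szpiro, \emph{In\'egalit\'e du discriminant pour les pinceaux elliptiques \`a r\'eductions quelconques}, Compositio Math. \textbf{120} (2000), 83--117.

\bibitem[Sed17]{Sed17}
A.~Sedunova, \emph{Bounds for the integral points on elliptic curves over function fields}, \texttt{arXiv:1710.00430}, 2017.

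\bibitem[Sil87]{Sil87}
J.~H.~Silverman, \emph{A quantitative version of Siegel's theorem: integral points on elliptic curves and Catalan curves}, J. Reine Angew. Math. \textbf{378} (1987), 60--100.

\bibitem[Sil90]{Sil90}
J.~H.~Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

\bibitem[Sil94]{Sil94}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math., vol.~151, Springer, 1994.

\bibitem[Sil09]{Sil09}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math., vol.~106, Springer, 2009.

\bibitem[Sti09]{Sti09}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math., vol.~254, Springer, 2009.

\bibitem[Ulm91]{Ulm91}
D.~Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. \textbf{62} (1991), 237--265.

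\bibitem[Vol90]{Vol90}
J.~F.~Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.

\end{thebibliography}

\end{document}
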